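\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title{Continuous Regular Transformations of Infinite Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transformation of infinite inputs defined in monadic second-order logic (MSO) need not be executable, because one output letter may depend on the whole input. Over infinite words, Dave, Filiot, Krishna and Lhote showed that the executable transformations are the continuous ones, and that continuity is decidable. They conjectured that continuity also allows infinite look-ahead to be removed.

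In this article, we answer both questions for MSO transductions from infinite trees to infinite trees. We prove that continuity, and hence computability, is decidable, as are uniform continuity, functionality and equivalence. The main step shows that the limit values of an MSO transduction are described, up to closure, by another MSO transduction. In contrast, look-ahead cannot be removed over trees: we give a total continuous MSO transduction that has no MSO definition with finite look-ahead.
\end{abstract}

\section{Introduction}

Transducers describe transformations in the way automata describe languages. Their logical counterparts are the MSO transductions of Courcelle~\cite{Cou94}, which define the output inside a bounded number of copies of the input. Over finite words these are the functions of deterministic two-way transducers~\cite{EH01}, which can be made reversible~\cite{DFJL17}. Over finite trees they have a machine model too~\cite{BE00}, and their equivalence problem is decidable~\cite{EM06}.

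Over infinite inputs, logic and deterministic machines no longer coincide. Alur, Filiot and Trivedi~\cite{AFT12} proved that MSO transductions of infinite words have decidable equivalence and correspond to two-way transducers with $\omega$-regular look-ahead. Such a look-ahead cannot be evaluated in finite time. An MSO transduction is therefore only a specification, and its synthesis raises two questions. Can we decide whether it has an implementation? If it has one, can the look-ahead be removed?

For words, Dave, Filiot, Krishna and Lhote~\cite{DFKL22} answered the first question: a regular function is computable exactly when it is continuous, and continuity is decidable. Prieur~\cite{Pri01} had shown decidability for rational functions. For the second question, \cite{DFKL22} conjectured that deterministic two-way transducers suffice. Carton and Dou\'eneau-Tabot~\cite{CD22} proved this for rational functions, up to an extension of the domain. The deterministic class was studied further in~\cite{CDFW23}. Dartois, Gastin, Germerie Guizouarn, Govind and Krishna~\cite{DGGGK24} equipped it with parity conditions and showed that its machines can be made reversible.

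In this paper, we take up the two questions for transformations of infinite trees. Our main result is that computability is decidable for all MSO transductions from trees to trees. We allow set parameters. This matters over infinite trees, where there is no MSO-definable choice function with which to eliminate them~\cite{GS83}. The proof has two steps.
\begin{enumerate}
\item We show that equivalence is decidable over infinite trees, by a reduction to the theorem of Engelfriet and Maneth for finite trees~\cite{EM06}.
\item We reduce continuity to equivalence. We enlarge the input by attaching further trees ``beyond the end'' of some of its infinite branches. The outputs on these enlarged inputs are dense among the limit values of the transduction, and they are themselves given by an MSO transduction.
\end{enumerate}

The main difficulty is that the method for words does not apply. In~\cite{DFKL22}, one pumps a loop of the input, keeps the part of the output that pumping leaves unchanged, and looks for a mismatch between two such partial outputs. A position in a word is a number, so a mismatch can be found by counting. A position in a tree is a word, and finding a mismatch between partial outputs is undecidable in general. Indeed, let $g,h\colon A^*\to\{1,2\}^*$ be morphisms. Map $w\in A^+$ to the ternary tree consisting of the path with directions $g(w)3$, ending in a leaf $a$ and unspecified elsewhere. Do the same with $h$ and a leaf $b$. Both maps are MSO transductions, and their outputs conflict exactly when $g(w)=h(w)$. For this reason we construct \emph{complete} limit values. This may require attaching trees to infinitely many branches.

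The second question has a negative answer over trees, even for total functions that output words. Our counterexample adapts Berry's classical example of a stable function that is not sequential~\cite{Ber78}. It uses several infinite branches, so it does not decide the conjecture of~\cite{DFKL22} for words.

\smallskip
\noindent\textbf{Organization of the Paper.}
Section~\ref{sec:prelim} gives the definitions and the known results that we use. Section~\ref{sec:main} states the main theorem and derives it from the next three sections. Section~\ref{sec:tiles} presents MSO transductions by local rules, Section~\ref{sec:equiv} decides equivalence, and Section~\ref{sec:limits} describes the limit values. Section~\ref{sec:lookahead} contains the counterexample to look-ahead removal.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Trees and Continuity}

Let $\Sigma$ be a finite ranked alphabet. A \emph{tree} over $\Sigma$ is a map from a nonempty prefix-closed subset of $\{1,2,\dots\}^*$ to $\Sigma$, such that a node $x$ with a label of rank $r$ has exactly the children $x1,\dots,xr$. Trees may be finite or infinite. Infinite words are the trees over letters of rank one. The subtree of $t$ at $x$ is denoted by $t|_x$, and the \emph{context} of $x$ is $t$ with this subtree replaced by a hole. A tree is \emph{regular} if it has finitely many distinct subtrees. It is then given as the unfolding of a finite graph.

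We write $t\equiv_n t'$ when $t$ and $t'$ agree on all nodes of depth at most $n$. These relations make the set of trees a compact metric space. A partial function $f$ from trees to trees is \emph{continuous} if
\[
\forall t\in\dom(f)\ \ \forall k\ \ \exists n\ \ \forall t'\in\dom(f),\qquad t'\equiv_n t\implies f(t')\equiv_k f(t).
\]
It is \emph{uniformly continuous} if $n$ can be chosen independently of $t$. It is \emph{computable} if some Turing machine, given $k$ and oracle access to $t\in\dom(f)$, halts and outputs $f(t)$ up to depth $k$.

\subsection*{MSO Transductions}

An \emph{MSO transduction} $\tau$ from $\Sigma$ to $\Gamma$ consists of a tuple $\bar P$ of set variables called \emph{parameters}, a finite set $C$ of \emph{copies}, and MSO formulas
\[
\varphi_{\dom}(\bar P),\qquad \varphi_{c,b}(x,\bar P),\qquad \varphi_{c,d,i}(x,y,\bar P),
\]
for $c,d\in C$, $b\in\Gamma$, and $i$ at most the maximal rank in $\Gamma$. A \emph{decorated tree} is a tree together with values for $\bar P$, which we regard as part of the labels. A decorated tree satisfying $\varphi_{\dom}$ defines a graph. It has a vertex $(c,x)$ labelled $b$ when $\varphi_{c,b}(x)$ holds, and an $i$-edge from $(c,x)$ to $(d,y)$ when $\varphi_{c,d,i}(x,y)$ holds. We require that edges join vertices and that this graph is a tree over $\Gamma$, called the output. The node $x$ is the \emph{origin} of the vertex $(c,x)$.

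The relation $\sem\tau$ consists of the pairs $(t,v)$ such that $v$ is the output on some decoration of $t$. We call $\tau$ \emph{functional} if $\sem\tau$ is a partial function. Parameterless transductions are functional, and they are effectively closed under composition~\cite{Cou94}.

The \emph{$q$-type} of a tree or context, possibly with marked nodes, is the set of MSO sentences of quantifier rank at most $q$ that it satisfies. For a fixed number of marks there are finitely many $q$-types. We use three known results.
\begin{description}[nosep]
\item[Composition~\cite{She75}.] If a tree is cut into finitely many pieces, its $q$-type can be computed from their $q$-types and the way they are assembled. The $(q+1)$-type of a piece determines which $q$-types arise by marking one of its nodes.
\item[Rabin's theorem~\cite{Rab69,Rab72}.] Satisfiability of MSO sentences over trees is decidable, and so is their truth in a given regular tree. For a satisfiable sentence one can compute a regular model.
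\item[Equivalence over finite trees~\cite{EM06}.] It is decidable whether two parameterless MSO transductions from finite trees to finite trees define the same partial function.
\end{description}

\section{Main Result}\label{sec:main}

Our main theorem is the following. Its proof uses two results established in the subsequent sections.

\begin{theorem}\label{thm:main}
It is decidable whether an MSO transduction from trees to trees is functional. For functional MSO transductions:
\begin{enumerate}[nosep]
\item equivalence is decidable;
\item continuity and uniform continuity are decidable;
\item the function is computable if and only if it is continuous, and in that case a machine computing it can be constructed.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:equiv} decides equivalence of parameterless transductions. We reduce each decision problem to it.

\step{Functionality and equivalence.}
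Given $\tau$ and $\tau'$, consider the trees that carry two decorations, one satisfying each domain formula. On these trees, $\tau$ and $\tau'$ become parameterless transductions. For $\tau'=\tau$, they are equivalent exactly when $\tau$ is functional. For functional $\tau$ and $\tau'$, they are equivalent exactly when $\sem\tau$ and $\sem{\tau'}$ agree on their common domain. Equality of the domains is decidable by Rabin's theorem.

\step{Continuity.}
Let $f=\sem\tau$. For any tree $t$, define the set of \emph{limit values} at $t$ by
\[
\Cl(t)=\{v\mid \text{there are } (t_n,v_n)\in\sem\tau \text{ with } t_n\to t \text{ and } v_n\to v\}.
\]
By compactness, $f$ is continuous if and only if $\Cl(t)\subseteq\{f(t)\}$ for all $t\in\dom(f)$. Likewise, $f$ is uniformly continuous if and only if $\Cl(t)$ has at most one element for every tree $t$.

Section~\ref{sec:limits} defines the \emph{complete extensions} $X$ of a tree $t$ and their outputs $\out(X)$. By Theorem~\ref{thm:limits}, $\Cl(t)$ is the closure of the set of these outputs. By Lemma~\ref{lem:encode}, complete extensions are encoded by an MSO-definable set of trees, obtained from $t$ by adding labels and extra subtrees, and $\out$ is a parameterless MSO transduction on the encodings.

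Consider the trees that encode a complete extension $X$ of some $t$, together with a decoration of $t$ satisfying $\varphi_{\dom}$. Then $f$ is continuous if and only if the two parameterless transductions mapping such a tree to $\out(X)$ and to $f(t)$ are equivalent. For uniform continuity, use the trees that encode two complete extensions $X,X'$ of the same $t$, and compare $\out(X)$ with $\out(X')$.

\step{Computability.}
A halting computation reads finitely many labels, so a computable function is continuous. Conversely, let $f$ be continuous. Given $k$ and $t\in\dom(f)$, the machine considers $n=0,1,2,\dots$ in turn. For each $n$, it computes by Rabin's theorem the finite set of depth-$k$ prefixes of the trees $f(t')$ with $t'\equiv_n t$. This set contains the prefix of $f(t)$. By continuity it is eventually a singleton, and the machine then outputs its element.
\end{proof}

\section{From MSO Transductions to Tilings}\label{sec:tiles}

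We first present a transduction by local rules, routing each output edge along the input tree. The construction is the infinite-tree version of the correspondence between MSO transductions and single-use attribute grammars~\cite{BE00}.

\begin{definition}
A \emph{tiling system} has finitely many \emph{sorts} and finitely many \emph{tiles}. Each sort has a finite set of \emph{ports}, divided into \emph{down ports} and \emph{up ports}. Some sorts are \emph{initial}; these have one down port and no up port. A tile consists of:
\begin{itemize}[nosep]
\item a letter of $\Sigma$ of some rank $r$, a top edge and $r$ bottom edges, where each edge has a sort and carries the ports of that sort;
\item finitely many \emph{vertices} labelled in $\Gamma$, where a vertex of rank $\ell$ has \emph{slots} $1,\dots,\ell$;
\item a bijection from its \emph{entries} to its \emph{exits}, which never connects two ports of the same edge.
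\end{itemize}
The entries are the slots, the down ports of the top edge and the up ports of the bottom edges. The exits are the vertices, the up ports of the top edge and the down ports of the bottom edges.
\end{definition}

A \emph{tiling} is a tree of tiles in which the sorts agree on every edge. Its \emph{base} is the tree of its letters. The sort of a node is the sort of the edge above it, and the sort of a tiling is that of its root.

From any entry we can follow a \emph{wire}: apply the bijection, and if the result is a port, continue in the neighbouring tile. A wire ends at a vertex, leaves through the edge above the root, or is infinite. It never turns back along an edge, so it follows a simple path of the tree.

Let $Y$ be a tiling without infinite wires, and let $p$ be a down port of its sort. The tree $\out_p(Y)$ has as root the vertex reached from $p$, and the $i$-th child of a vertex is the end of the wire from its $i$-th slot. A wire that leaves $Y$ yields a leaf labelled by the up port it uses. Since the connections are injective, each vertex and each up port occurs at most once in the trees $\out_p(Y)$. For an initial sort we write $\out(Y)$.

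\begin{theorem}\label{thm:tiles}
Given an MSO transduction $\tau$, we can construct a tiling system and an MSO-definable set of tilings, called \emph{true}, with the following properties.
\begin{enumerate}[nosep,label=\textup{(T\arabic*)}]
\item Every sort is the sort of some true tiling. A tiling is true if and only if the subtrees at the children of its root are true.
\item True tilings have no infinite wires.
\item $\sem\tau$ is the set of pairs $(t,\out(Y))$ where $Y$ is a true tiling of initial sort with base $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $q$ bound the quantifier ranks of the formulas of $\tau$, and of the formulas saying that $(c,x)$ is the root of the output. Fix a decorated tree $t$ satisfying $\varphi_{\dom}$. We define its \emph{canonical tiling}.

\step{Sorts and ports.}
The sort of a node $z$ is the pair formed by the $(q+1)$-types of its context and of $t|_z$. It is initial if the context is empty.

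Route each output edge along the shortest path between the origins of its two ends. Add one more edge, routed from above the input root to the output root. Consider an $i$-edge from $(c,x)$ to $(d,y)$ whose route crosses the input edge above $z$. If it crosses downwards, we name it by $(c,d,i)$ and the $q$-type of $t|_z$ with $y$ marked. If it crosses upwards, we mark $x$ instead. The added edge is named in the same way, with a special symbol in place of $c$ and $i$. These names are the down and up ports at $z$.

Distinct edges crossing in the same direction have distinct names. Suppose that the downward edges $(c,x)\to(d,y)$ and $(c,x')\to(d,y')$ have the same name. By composition, $\varphi_{c,d,i}(x,y')$ also holds. A vertex has only one $i$-th child, so $y=y'$. A vertex has only one parent, so $x=x'$. The upward case is symmetric.

Whether a name occurs depends only on the $q$-types obtained by marking a node of $t|_z$ and a node of the context. So the ports depend only on the sort.

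\step{Tiles.}
The tile at $z$ records the decorated letter of $z$, the sorts of $z$ and its children, the vertices with origin $z$, and the way routes pass through $z$. Its connections form a bijection, because every slot starts one route and every vertex ends one. Routes are shortest paths, so no two ports of the same edge are connected.

Cut $t$ into the context of $z$, the node $z$, and the subtrees at its children. A route that visits $z$ has both ends at $z$, or has its ends in different pieces. Its existence and its names are therefore determined by $q$-types of pieces with one marked node. This gives:
\begin{itemize}[nosep]
\item[$(\ast)$] the tile at $z$ is determined by the decorated letter of $z$ and the $(q+1)$-types of its context and of the subtrees at its children.
\end{itemize}
We keep the sorts and tiles that occur in some canonical tiling. They can be computed by Rabin's theorem.

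\step{True tilings.}
Call a tiling true if, at every node, the second component of the sort is the actual $(q+1)$-type of the decorated subtree. This is an MSO condition. It satisfies (T1), by composition and because every sort occurs in a canonical tiling.

Every true tiling $Y$ is a subtree of a canonical tiling. To see this, take a canonical tiling in which the sort of $Y$ occurs at a node $z$, and replace the input subtree at $z$ by the decorated base of $Y$. The types are the same, so $\varphi_{\dom}$ still holds. By $(\ast)$ and induction on depth, the new canonical tiling equals $Y$ below $z$. Hence the wires of $Y$ are parts of routes, which proves (T2). If the sort of $Y$ is initial then $z$ is the root, so the true tilings of initial sort are exactly the canonical ones. This proves (T3).
\end{proof}

A tiling that is not true is locally consistent, but makes predictions that are never fulfilled. Such tilings will appear in Section~\ref{sec:limits} as limits of true ones.

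\section{Equivalence over Infinite Trees}\label{sec:equiv}

\begin{theorem}\label{thm:equiv}
It is decidable whether two parameterless MSO transductions from trees to trees are equivalent.
\end{theorem}

\begin{proof}[Sketch of proof]
A difference between two outputs involves finitely many tiles. Below these tiles, we may replace the input by fixed regular trees. The outputs are then finite trees with fixed regular trees at their leaves. Such outputs have a finite normal form that is MSO-definable, and we apply the theorem for finite trees.
\end{proof}

The formal proof needs the fact that regular inputs have regular outputs. This is close to classical results on context-free graphs~\cite{MS85}, and we give a direct argument.

\begin{lemma}\label{lem:regular}
If $Y$ is a regular true tiling, then each tree $\out_p(Y)$ is regular and can be computed from $Y$.
\end{lemma}

\begin{proof}
Call a tree \emph{closed} if none of its leaves is labelled by a port. Let $\mathcal M$ be the set of maximal closed subtrees of the trees $\out_p(Y')$, where $Y'$ ranges over the subtrees of $Y$ and $p$ over the down ports of their sorts. Each $\out_p(Y')$ has finitely many port leaves, so it is a finite term over $\Gamma$, the ports and $\mathcal M$. There are finitely many $Y'$, so $\mathcal M$ is finite.

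Let $T\in\mathcal M$ occur in $\out_p(Y')$, and let its root be a vertex of the tile at the node $x$ of $Y'$. Cut $Y'$ just below the depth of $x$. This leaves finitely many upper tiles and finitely many subtrees $Y''$. The tree $\out_p(Y')$ is assembled from vertices of the upper tiles and from trees $\out_{p'}(Y'')$, each used at most once. Replace each of the latter by its finite term. This expresses $T$ as a finite term over $\Gamma$ and $\mathcal M$ whose root is a letter of $\Gamma$.

Fix one such term for each $T\in\mathcal M$. The trees denoted by their subterms form a finite set that is closed under taking immediate subtrees. So all members of $\mathcal M$ are regular, and so is $\out_p(Y)$.

To compute $\out_p(Y)$, enumerate the finite graphs $H$. The tree $\out_p(Y)$ is the unfolding of $H$ exactly when its nodes can be mapped to $H$ in a way that preserves the root, labels and edges. This is an MSO property of the regular tree $Y$, hence decidable.
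\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Let $f$ and $g$ be the two functions. We first check that their domains are equal. We then apply Theorem~\ref{thm:tiles} to both, with the same bound $q$.

\step{Finitely described inputs.}
For each satisfiable $(q+1)$-type $\theta$ of trees, compute a regular tree $r_\theta$ of that type. Let $u$ be a finite tree over $\Sigma$ in which leaves may also be labelled by such types. We write $\bar u$ for the result of replacing each leaf $\theta$ by $r_\theta$.

Suppose that $f(t)\not\equiv_k g(t)$. In the two canonical tilings of $t$, the wires leading to vertices of output depth at most $k$ visit finitely many nodes. Cut $t$ below all of them, and replace each removed subtree by its type to obtain a finite tree $u$. By $(\ast)$, the tiles above the cut are the same for $\bar u$ as for $t$. Hence $f(\bar u)\equiv_k f(t)$ and $g(\bar u)\equiv_k g(t)$, and so $f(\bar u)\ne g(\bar u)$. It therefore suffices to compare $f$ and $g$ on the trees $\bar u$.

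\step{Finitely described outputs.}
For a sort $s$ of either system with second component $\theta$, let $Y_s$ be the true tiling of sort $s$ with base $r_\theta$. By $(\ast)$ it is unique, regular and computable. Let $\mathcal R$ be the set of all closed subtrees of the trees $\out_p(Y_s)$, for both systems. By Lemma~\ref{lem:regular}, $\mathcal R$ is a computable finite set of regular trees. It is closed under subtrees.

For a tree $T$ over $\Gamma$, let $\nf(T)$ be obtained by replacing each topmost subtree that belongs to $\mathcal R$ by a new constant naming it. The map $\nf$ is injective. We claim that $u\mapsto\nf(f(\bar u))$ is effectively a parameterless MSO transduction from finite trees to finite trees.

The domain is MSO-definable, since a finite automaton computes the type of $\bar u$ from $u$. By $(\ast)$, the tiles at the $\Sigma$-labelled nodes of $u$ and the sorts of its other leaves are MSO-definable in $u$. At a type-labelled leaf of sort $s$, place the finite terms obtained from the trees $\out_p(Y_s)$ by replacing their maximal closed subtrees by constants. Following the wires is MSO-definable, and yields a finite term denoting $f(\bar u)$.

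Since $\mathcal R$ is closed under subtrees, a bottom-up automaton can determine which member of $\mathcal R$, if any, each subterm denotes. A second MSO transduction replaces the topmost subterms denoting a member of $\mathcal R$ by constants. The result is $\nf(f(\bar u))$, and the claim follows by closure under composition.

The same holds for $g$. We conclude by applying~\cite{EM06} to the two transductions of finite trees.
\end{proof}

\section{Limit Values of an MSO Transduction}\label{sec:limits}

This section contains the central construction. We fix an MSO transduction $\tau$ and its tiling system.

Suppose that $t_n\to t$. A vertex near the root of the output on $t_n$ may have an origin whose depth tends to infinity. The limit of the outputs then contains material that comes from no node of $t$. We place this material beyond the end of an infinite branch.

\subsection*{Rays and Extensions}

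Let $x$ be a proper ancestor of $y$ in a tiling $Y$. The \emph{segment} $Y[x,y]$ is $Y|_x$ with $Y|_y$ removed. Its top and bottom edges are the edges above $x$ and $y$. Its \emph{spine} is the path between them, and its \emph{side subtrees} are those hanging off the spine. The segment is \emph{true} if its side subtrees are true. By (T1), stacking finitely many true segments above a true tiling gives a true tiling.

A \emph{through wire} leads from one of the two edges of a segment to the other. The through wires define a partial injection from the ports of the top edge to those of the bottom edge. Since wires follow simple paths, this injection depends only on the spine, and the injections of consecutive segments compose.

Let $s$ be a sort and $e$ a set of its ports. A segment is \emph{$(s,e)$-stable} if both its edges have sort $s$ and its injection is the identity on $e$, undefined elsewhere. An \emph{$(s,e)$-ray} is a sequence of nodes $x_0,x_1,\dots$ such that every $Y[x_i,x_{i+1}]$ is an $(s,e)$-stable segment. Its \emph{path} is the infinite path from $x_0$ through these nodes.

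\begin{lemma}\label{lem:ray}
Every infinite branch of a tiling contains rays that start arbitrarily deep.
\end{lemma}

\begin{proof}
Take infinitely many nodes of the branch with the same sort, and colour each pair by the injection of its segment. By Ramsey's theorem, some infinite subset has a single colour. This colour is an idempotent partial injection, and hence the identity on its domain. Any suffix of the resulting ray is a ray.
\end{proof}

\begin{definition}
A \emph{graft} on an $(s,e)$-ray $x_0,x_1,\dots$ consists of a true tiling $W$ of sort $s$ and a sequence $V_1,V_2,\dots$ of true $(s,e)$-stable segments. An \emph{extension} of a tree $t$ consists of a tiling $Y$ of initial sort with base $t$, not necessarily true, and a possibly infinite set of grafts on rays of $Y$ with pairwise disjoint paths.
\end{definition}

A graft should be pictured below its ray, in the following order from top to bottom:
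\[
Y[x_0,x_1]\quad Y[x_1,x_2]\quad\cdots\qquad\cdots\quad V_3\quad V_2\quad V_1\quad W .
\]
Formally, each graft changes the wires as follows.
\begin{itemize}[nosep]
\item The through wires of all segments $Y[x_i,x_{i+1}]$ and $V_i$ are deleted.
\item On the ports in $e$, the edge above $x_0$ is attached to the top of $W$ instead of the tile at $x_0$.
\item On the ports outside $e$, the top of $W$ is attached to the bottom of $V_1$, and the top of each $V_i$ to the bottom of $V_{i+1}$.
\end{itemize}
At the edges of these segments, the deleted wires use exactly the ports in $e$. So the remaining connections have no dead ends and are still injective.

Starting from the initial port, we build an output as before. The extension $X$ is \emph{complete} if every wire met in this process is finite. It then defines a tree $\out(X)$ over $\Gamma$.

Every ray admits a graft, with any true $W$ of sort $s$. Indeed, by (T1) we may take each $V_i$ to be $Y[x_0,x_1]$ with its side subtrees replaced by true tilings of the same sorts.

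\begin{example}
Let $f(a^nbw)=ba^nb^\omega$, where the first block is read backwards, and let $f(a^\omega)=a^\omega$. The word $a^\omega$ has a tiling that keeps predicting a later $b$. Its initial wire descends forever in search of this $b$. A graft leads the wire into $W$, where it finds one. The output then climbs through $V_1,V_2,\dots$ and equals $ba^\omega$, which is the limit of $f(a^nb^\omega)$.
\end{example}

\begin{lemma}\label{lem:encode}
Complete extensions can be encoded by an MSO-definable set of trees, on which $\out$ is effectively a parameterless MSO transduction.
\end{lemma}

\begin{proof}
Label $t$ with the tiling $Y$. Mark the paths of the rays, their nodes $x_i$, and their first nodes. At the first node of each ray, attach two extra subtrees. One is $W$. The other is the tiling obtained by stacking $V_1,V_2,\dots$ downwards in this order, with the spines and the boundaries between segments marked.

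Truth of tilings and stability of segments are MSO properties, so the encodings of extensions are MSO-definable. One step of a wire is MSO-definable too, since it moves to an adjacent tile or across a bounded number of marked boundaries. Wires and reachability from the initial port are transitive closures of definable relations. Hence completeness, and the vertices and edges of $\out(X)$, are MSO-definable.
\end{proof}

\subsection*{Extensions Describe All Limit Values}

\begin{theorem}\label{thm:limits}
For every tree $t$, the set $\Cl(t)$ is the closure of
\[
\{\out(X)\mid X \text{ is a complete extension of } t\}.
\]
\end{theorem}

\begin{proof}[Sketch of proof]
A finite part of $\out(X)$ uses finitely many segments of finitely many grafts. We can shorten the rays and insert these segments into an ordinary input close to $t$. Conversely, a finite part of a limit value has finitely many origins. They stay fixed or escape along finitely many branches, and one graft on each of these branches reproduces that part. We then add further grafts until no wire of the output is infinite.
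\end{proof}

\begin{proof}
The set $\Cl(t)$ is closed, being a section of the closure of $\sem\tau$. We prove that it contains every $\out(X)$, and then that these trees are dense in it.

\step{Outputs of extensions are limit values.}
Let $X$ be a complete extension of $t$ with tiling $Y$, and let $k\geq 0$. We construct a true tiling of initial sort whose base agrees with $t$, and whose output agrees with $\out(X)$, up to depth $k$. By (T3), this gives $\out(X)\in\Cl(t)$.

Call a wire \emph{relevant} if it leads to a vertex of depth at most $k$ in $\out(X)$. There are finitely many relevant wires, and each is finite. Let $Z$ be a finite ancestor-closed set of nodes of $t$ containing
\begin{itemize}[nosep]
\item all nodes of depth at most $k$,
\item all nodes whose tiles are visited by relevant wires, and
\item the first node of every ray whose graft is visited by a relevant wire.
\end{itemize}
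Choose $m\geq1$ such that, for every graft with $x_0\in Z$, we have $x_m\notin Z$ and no relevant wire visits a segment $V_i$ with $i>m$.

Let $x$ be a node that either starts a grafted ray or lies on the path of none. We define a true tiling $R(x)$ with the sort of $x$, by induction on the number of nodes of $Z$ in the subtree at $x$.
\begin{enumerate}[nosep]
\item If $x\notin Z$, take any true tiling of that sort.
\item If $x\in Z$ starts no grafted ray, keep the tile at $x$ and put $R(y)$ at each child $y$.
\item If $x\in Z$ starts the grafted ray $x_0,x_1,\dots$, keep the tiles on the spine of $Y[x_0,x_m]$. Put $R(y)$ at the root $y$ of each side subtree. At $x_m$, put the stack $V_m\cdots V_1W$.
\end{enumerate}
Since the paths of the rays are disjoint, every node $y$ used here is again of the permitted kind. Each $R(x)$ is true by (T1).

The tiling $R(\varepsilon)$ has the same tiles as $Y$ on $Z$, so its base agrees with $t$ up to depth $k$. It also contains every tile visited by a relevant wire. The steps of these wires are unchanged, except for the direct passages between the edge above some $x_0$ and the top of its $W$. Such a passage uses a port of $e$. In $R(\varepsilon)$ it becomes a through wire across $2m$ segments that are $(s,e)$-stable, so it arrives at the same port. All relevant wires therefore keep their ends, and $\out(R(\varepsilon))\equiv_k\out(X)$.

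\step{Reproducing a prefix of a limit value.}
Let $v\in\Cl(t)$ and $k\geq0$. By (T3), there are true tilings $Y_n$ of initial sort whose bases converge to $t$, with $\out(Y_n)\equiv_k v$. By compactness we may assume that $Y_n$ converges to a tiling $Y$. This tiling has initial sort and base $t$.

For each node $\pi$ of $v$ of depth at most $k$, let $o_n(\pi)$ be the node of $Y_n$ whose tile contains the vertex at $\pi$. After passing to a subsequence, each sequence $o_n(\pi)$ is constant or converges to an infinite branch of $t$. Let $B_1,\dots,B_h$ be the distinct branches that arise.

By Lemma~\ref{lem:ray}, choose an $(s_j,e_j)$-ray $x^j_0,x^j_1,\dots$ of $Y$ on each $B_j$. We choose them so that the nodes $x_0^j$ are pairwise incomparable and deeper than all constant origins. Then fix $n$ so large that
\begin{itemize}[nosep]
\item $Y_n$ and $Y$ agree down to the depth of all constant origins and of all nodes $x^j_1$, and
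\item every $o_n(\pi)$ whose sequence converges to $B_j$ is a descendant of $x^j_1$.
\end{itemize}
Let $X_0$ be the extension of $t$ with tiling $Y$ and one graft on each of these rays, where $W_j=Y_n|_{x_1^j}$.

Consider a wire of $Y_n$ leading to a vertex of output depth at most $k$. It follows the shortest path between two of the origins $o_n(\pi)$, or from above the root to one of them. So it visits only ancestors of these origins, including the origins themselves. Each such node lies in some $W_j$ or has the same tile in $Y$ as in $Y_n$. None of the origins lies in a segment $Y_n[x_0^j,x_1^j]$. A wire entering this segment must therefore cross it, and it does so on a port of $e_j$. In $X_0$, the direct passage between the edge above $x_0^j$ and $W_j$ has the same effect. Hence the output of $X_0$ is defined up to depth $k$, where it agrees with $v$.

\step{Completing the extension.}
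We define extensions $X_1,X_2,\dots$ by adding one graft at a time. Suppose that $X_i$ is not complete. Let $\pi$ be the first output position, in breadth-first order, whose wire $w$ is infinite.

Since $w$ starts at a slot or at the initial port, injectivity implies that it never uses the same port of the same edge twice. As $X_i$ has finitely many grafts, $w$ eventually stays inside $Y$, inside one of the tilings $W$, or inside one of the stacks $\cdots V_2V_1$. There it follows an infinite simple path. By (T2), it cannot stay in a tiling $W$ or in a side subtree of a stack. Nor can it follow the spine of a stack or the path of a grafted ray forever, since the through wires of their segments were deleted. Thus $w$ eventually descends along a branch $B$ of $t$ that diverges from all grafted rays.

By Lemma~\ref{lem:ray}, choose an $(s,e)$-ray on $B$. Start it so deep that the subtree at its first node meets no grafted ray, is not visited by the wires of the positions before $\pi$, and is entered by $w$ only during its final descent. Let $X_{i+1}$ be obtained by putting any graft on this ray. The wires of earlier positions do not change. The wire $w$ crossed all segments of the new ray, so it uses a port of $e$. It now enters the new tiling $W$ from above. There it can only move down, so by (T2) it ends at a vertex.

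Let $X$ consist of $Y$ and all the grafts chosen in this process, which may be infinite. The paths of their rays are pairwise disjoint. Every output position receives a finite wire at some stage, and this wire never changes once all earlier positions are settled. Hence $X$ is complete, and $\out(X)\equiv_k v$. As $k$ was arbitrary, this proves density.
\end{proof}

\section{Continuity and Finite Look-Ahead}\label{sec:lookahead}

The machine built in Theorem~\ref{thm:main} uses unbounded memory. We now ask whether a continuous transduction can be given a finite-state definition without infinite look-ahead, as conjectured for words in~\cite{DFKL22}.

To avoid depending on one machine model, we use a necessary condition. A parameterless MSO transduction is \emph{origin-continuous} if, for every $t$ in its domain and every node $\pi$ of the output on $t$, there is an $n$ with the following property: on all $t'\equiv_n t$ in the domain, the output has a node $\pi$ with the same label and the same origin. The deterministic and reversible two-way transducers of~\cite{DGGGK24} define origin-continuous transductions, since each output letter is produced after reading a finite part of the input. So does a non-looping deterministic tree-walking transducer that outputs a word, even if it uses MSO tests whose outcomes are always settled by a finite part of the input.

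\begin{theorem}\label{thm:lookahead}
There is a total continuous function from infinite trees to infinite words that is defined by a parameterless MSO transduction, but by no origin-continuous one.
\end{theorem}

\begin{proof}
The inputs are the complete ternary trees labelled in $\{0,1,2\}$. We index the three subtrees of the root modulo $3$. If the leftmost branch of the $j$-th subtree begins with $0^\ell c$, where $c\neq0$, we set $\ell_j=\ell$ and $c_j=c$. Otherwise both are undefined.

Call $j$ \emph{active} if $c_j=1$ and $c_{j+1}=2$. Any two distinct indices are consecutive modulo $3$, so at most one is active. Define
\[
f(t)=\begin{cases}
a^{\ell_j+\ell_{j+1}}\,b^\omega & \text{if $j$ is active,}\\
a^\omega & \text{if no index is active.}
\end{cases}
\]

\step{Definability.}
The cases are MSO-definable. If $j$ is active, the letters $a$ are placed on the two initial blocks of zeros, and the letters $b$ on the rest of the branch in subtree $j+1$. Otherwise the output is placed on the leftmost branch of the input.

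\step{Continuity.}
If $t$ has an active index, then $f$ is constant near $t$. Suppose that it has none, and let $t'\equiv_n t$. If $j$ is active in $t'$, then one of the two letters $c_j,c_{j+1}$ of $t'$ lies at depth greater than $n$, since otherwise $j$ would be active in $t$. So $f(t')$ begins with $a^n$ in every case.

\step{No origin-continuous definition.}
Suppose that an origin-continuous transduction $\tau$ defines $f$, with formulas of quantifier rank at most $q$. Let $t_0$ be the tree labelled $0$ everywhere. Its output $a^\omega$ has infinitely many distinct origins, because there are finitely many copies. So there is an infinite set $O$ of origins that all lie in the same subtree of the root, and that all give this subtree the same $q$-type when marked. Let $j+2$ be the index of this subtree. Fix $o\in O$ and an output position $\pi$ with origin $o$.

For $n\geq1$, obtain $t_n$ from $t_0$ by writing $1$ and $2$ at depth $n$ on the leftmost branches of the subtrees $j$ and $j+1$, respectively. Then $t_n\to t_0$. For large $n$, the position $\pi$ of $f(t_n)$ thus has label $a$ and origin $o$. So $\varphi_{c,a}(o)$ holds in $t_n$ for some copy $c$.

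The subtree $j+2$ is the same in $t_n$ as in $t_0$. By composition, $\varphi_{c,a}(o')$ holds in $t_n$ for every $o'\in O$. Hence $f(t_n)$ contains infinitely many letters $a$. But $j$ is active in $t_n$, so it contains only finitely many, a contradiction.
\end{proof}

If a closed domain is allowed, two infinite branches suffice. Take the trees consisting of a binary root above two infinite words over $\{0,1\}$, with at most one occurrence of $1$ in total. Map such a tree to $a^\ell b^\omega$ if a $1$ occurs at depth $\ell$, and to $a^\omega$ otherwise. This function is continuous and MSO-definable. The same proof applies, with the letter $1$ placed on the branch that does not contain $O$. So look-ahead removal already fails for pairs of infinite words.

\section{Conclusion}

We have shown that one can decide whether an MSO transduction of infinite trees can be implemented, and construct an implementation when there is one. The proof describes the limit values of a transduction by a second transduction, so that continuity becomes an equivalence problem. We have also shown that, over trees, continuity does not guarantee a definition with finite look-ahead.

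We have not determined the complexity of these problems for transductions given by automata. We also do not know whether it is decidable if a continuous transduction of trees has an origin-continuous definition.

\end{document}
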